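\documentclass[10pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\thmtitle}[1]{\textbf{\emph{(#1.)}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega^-}
\newcommand{\Op}{\Omega^+}
\newcommand{\bn}{\mathbf n}
\newcommand{\gC}{\boldsymbol\gamma_C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\AI}{A_{\rm I}}
\newcommand{\AII}{A_{\rm II}}
\newcommand{\Sg}{S_{\rm good}}
\newcommand{\Sbad}{S_{\rm bad}}
\newcommand{\nmin}{n_{\min}}
\newcommand{\nmax}{n_{\max}}
\newcommand{\ri}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\rd}{\,{\rm d}}
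\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\sG}{\mathsf G}
\newcommand{\sM}{\mathsf M}
\newcommand{\sT}{\mathsf T}
\newcommand{\sX}{\mathsf X}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Sharp Bounds on Spurious Quasi-Resonances\\ for the Helmholtz Transmission Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hiptmair, Moiola and Spence proved that, for smooth strictly convex obstacles, the inverse of the first-kind boundary integral operator of the Helmholtz transmission problem blows up through a sequence of frequencies. They left the second-kind operator open. We prove two-sided bounds on both inverses for every Lipschitz obstacle. The norm of the first-kind inverse is comparable to the sum of the norms of two solution operators. The norm of the second-kind inverse lies between their sum and their product, and both extremes occur. The constants are independent of the frequency for $C^{1,1}$ and polyhedral obstacles, and lose at most a power of its logarithm otherwise. Both inverses blow up superalgebraically for smooth strictly convex obstacles, and exponentially for all Lipschitz bodies of revolution. In contrast, both are bounded uniformly in the frequency for every polyhedron of small contrast.
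\end{abstract}

\section{Introduction and statement of the main results}

This paper determines how large the \emph{spurious quasi-resonances} of \cite{HMS} are, and gives new classes of obstacles for which they do and do not occur. The transmission problem is defined in \S\ref{s:problem}, the integral operators and earlier work are recalled in \S\ref{s:known}, and the results are stated in \S\ref{s:results}.

\subsection{The transmission problem and its solution operators}\label{s:problem}

Let $\Om\subset\R^d$, $d=2,3$, be a bounded Lipschitz open set with boundary $\Gamma$ and outward unit normal $\bn$, and let $\Op:=\R^d\setminus\overline{\Om}$. We call $\Om$ \emph{polyhedral} if, in addition, $\Gamma$ is a finite union of segments ($d=2$) or triangles ($d=3$). The Cauchy traces from $\Omega^\pm$ are $\gC^\pm=(\gamma_D^\pm,\gamma_N^\pm)$.

Fix $k_0>0$; throughout, $k\ge k_0$. Let $\|\phi\|_{H^1_k(\Gamma)}^2:=\|\nabla_T\phi\|^2_{L^2(\Gamma)}+k^2\|\phi\|^2_{L^2(\Gamma)}$, and define $H^s_k(\Gamma)$, $|s|\le1$, by interpolation and duality. We work in
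\[
\cH^s:=H^s_k(\Gamma)\times H^{s-1}_k(\Gamma),\qquad 0\le s\le1,
\]
and write $\|\cdot\|_s$ for both the norm and the operator norm on $\cH^s$.

Given $c_i,c_o>0$, let $c:=c_i$ in $\Om$ and $c:=c_o$ in $\Op$. A function is \emph{outgoing} if it satisfies the Sommerfeld radiation condition with wavenumber $k\sqrt{c_o}$. For $g\in\cH^{1/2}$ there is a unique outgoing $v$, locally $H^1$ up to $\Gamma$ on each side, with
\begin{equation}\label{e:bvp}
(\Delta+k^2c)v=0\ \text{ in }\R^d\setminus\Gamma,\qquad \gC^-v-\gC^+v=g.
\end{equation}
The \emph{solution operator} $S(c_i,c_o)g:=\gC^-v$ is bounded on $\cH^{1/2}$ and $\cH^1$ \cite[\S\S1.1--1.2]{HMS}, and extends to every $\cH^s$ (see \S\ref{s:recap}). We fix refractive indices $n_i\ne n_o$, with minimum $\nmin>0$ and maximum $\nmax$, and set
\[
S_{io}:=S(n_i,n_o),\quad S_{oi}:=S(n_o,n_i),\quad \Sg:=S(\nmin,\nmax),\quad \Sbad:=S(\nmax,\nmin).
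\]
The physical problem corresponds to $S_{io}$, and $\{S_{io},S_{oi}\}=\{\Sg,\Sbad\}$.

\subsection{The standard boundary integral operators and their quasi-resonances}\label{s:known}

The interior Calder\'on projectors are $P_i:=S(n_i,n_i)$ and $P_o:=S(n_o,n_o)$. The first-kind (PMCHWT) and second-kind (M\"uller) operators are
\[
\AI:=P_i+P_o-I,\qquad \AII:=I-P_i+P_o;
\]
see \cite[\S1.3]{HMS} for their expressions in terms of layer operators. Misawa, Niino and Nishimura \cite{MNN} observed that these operators have non-physical complex eigenvalues close to the real axis. Hiptmair, Moiola and Spence explained this by the formulae \cite[Theorem 1.10]{HMS}
\begin{equation}\label{e:HMS}
\AI^{-1}=S_{io}+S_{oi}-I,\qquad \AII^{-1}=I-S_{io}-S_{oi}+2S_{io}S_{oi},
\end{equation}
proved on $\cH^{1/2}$ and, for $\AII$, also on $\cH^1$.

To deduce growth from \eqref{e:HMS} one has to exclude cancellation. In \cite{HMS} this is done with two facts. First, $\|\Sg\|_{1/2}\le Ck$ if $\Om$ is star-shaped with respect to a ball \cite[Lemma 4.5]{HMS}; this rests on \cite{MS}, and \cite{CPV} has related results for smooth convex obstacles. Second, if $\Om$ is $C^\infty$ and convex with strictly positive curvature, the quasimodes of Popov and Vodev \cite{PV} give $k_j\to\infty$ such that
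\begin{equation}\label{e:PV}
\|\Sbad\|_{1/2}\ge C_Nk_j^N\quad\text{at }k=k_j,\ \text{ for all }j\text{ and }N,
\end{equation}
with $C_N>0$ \cite[Lemma 4.6]{HMS}. Hence $\|\AI^{-1}\|_{1/2}$ blows up for such obstacles \cite[Theorem 1.11]{HMS}. When $n_i<n_o$ this blow-up is spurious, since $S_{io}$ does not share it.

Blow-up of $\AII^{-1}$ and invertibility of $\AI$ on $\cH^1$ are left open in \cite{HMS}, and \cite[Remark 1.5]{HMS} suggests that polyhedra have no quasi-resonances. We are not aware of later progress on these questions. For recent work on alternative formulations, see \cite{Mat}.

\subsection{Statement of the main results}\label{s:results}

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $k$, of $s$, and of the functions being estimated. Let
\begin{equation}\label{e:ell}
\ell:=1\ \text{ if $\Om$ is $C^{1,1}$ or polyhedral},\qquad \ell:=\log(\ee+k)\ \text{ otherwise}.
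\end{equation}
We write $a\lessapprox b$ if $a\lesssim\ell^p\,b$ for an absolute constant $p$. Thus $\lessapprox$ \emph{means the same as $\lesssim$ for $C^{1,1}$ and polyhedral obstacles}. All the results hold for every $s\in[0,1]$.

\subsubsection{The size of the inverses}

\begin{theorem}\thmtitle{Two-sided bounds}\label{t:main}
For every bounded Lipschitz $\Om$, both $\AI$ and $\AII$ are invertible on $\cH^s$, and
\begin{align}
\|S_{io}\|_s+\|S_{oi}\|_s&\lessapprox\|\AI^{-1}\|_s\lesssim\|S_{io}\|_s+\|S_{oi}\|_s,\label{e:mainI}\\
\|S_{io}\|_s+\|S_{oi}\|_s&\lessapprox\|\AII^{-1}\|_s\lesssim\|S_{io}\|_s\,\|S_{oi}\|_s.\label{e:mainII}
\end{align}
\end{theorem}

In particular, either inverse blows up superalgebraically through a sequence of frequencies if and only if $\|S_{io}\|_s+\|S_{oi}\|_s$ does.

The upper bounds come directly from \eqref{e:HMS}. Lower bounds that lose a factor $\|P_i\|_s+\|P_o\|_s$ follow from algebra (see \eqref{e:alg}), but this factor grows like a power of $k$ \cite{HT}. The main work is to remove it. The next two theorems show that both sides of \eqref{e:mainII} are attained, the upper one up to powers of $k$.

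\begin{theorem}\thmtitle{Star-shaped obstacles}\label{t:star}
If $\Om$ is star-shaped with respect to a ball, then $\|\Sg\|_s\lessapprox1$, and
\[
\|\Sbad\|_s\lessapprox\|A^{-1}\|_s\lessapprox\|\Sbad\|_s\qquad\text{for }A=\AI\text{ and }A=\AII.
\]
\end{theorem}

Theorems \ref{t:main} and \ref{t:star} are proved in \S\ref{s:main}. Since $\Sg$ is a non-zero projection, its norm is at least $1$.

\begin{theorem}\thmtitle{$\AII$ can be exponentially worse than $\AI$}\label{t:shell}
There exist $b>1$, $\alpha>0$ and $k_j\to\infty$ such that, for $\Om=\{1<|x|<b\}$ and $k=k_j$, each of $\|S_{io}\|_s$, $\|S_{oi}\|_s$ and $\|\AI^{-1}\|_s$ is $\ee^{\alpha k+O(\log k)}$, whereas $\|\AII^{-1}\|_s=\ee^{2\alpha k+O(\log k)}$.
\end{theorem}

Theorem \ref{t:shell} is proved in \S\ref{s:shell}.

\subsubsection{Obstacles with and without blow-up}

\begin{theorem}\thmtitle{Blow-up of both inverses}\label{t:blow}
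Let $A$ be either $\AI$ or $\AII$.

(i) If $\Om$ is $C^\infty$ and convex with strictly positive curvature, then for each $N$ there is $C_N>0$ such that $\|A^{-1}\|_s\ge C_Nk_j^N$ at the frequencies $k_j$ in \eqref{e:PV}.

(ii) Let $\Om$ be Lipschitz and invariant under rotations in the $(x_1,x_2)$-plane, and let $\rho_0:=\sup_{\Om}(x_1^2+x_2^2)^{1/2}$. Then
\begin{equation}\label{e:rate}
\limsup_{k\to\infty}\frac{\log\|A^{-1}\|_s}{k}\ge2\rho_0\Big(\sqrt{\nmax}\,\arcosh\sqrt{\nmax/\nmin}-\sqrt{\nmax-\nmin}\Big)>0.
\end{equation}
The first inequality is an equality when $\Om$ is a ball.
\end{theorem}

Theorem \ref{t:blow} is proved in \S\ref{s:blow}. Part (ii) covers, for example, cylinders, cones and tori. Quasi-resonances of discs have been studied in detail by separation of variables; see \cite{Cap,BDM}.

\begin{theorem}\thmtitle{No quasi-resonances for polyhedra of small contrast}\label{t:poly}
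Let $\Om$ be polyhedral. There is $\eta_0>0$, depending only on $\Om$, such that if $0<|n_i/n_o-1|\le\eta_0$ then
\[
\|S_{io}\|_s+\|S_{oi}\|_s+\|\AI^{-1}\|_s+\|\AII^{-1}\|_s\lesssim1\qquad\text{for all }k\ge k_0.
\]
\end{theorem}

Theorem \ref{t:poly} is proved in \S\ref{s:poly}. It confirms the suggestion of \cite[Remark 1.5]{HMS} for small contrast, with no convexity or star-shapedness assumption. The threshold $\eta_0$ is independent of $k$, whereas in \cite[\S3.1]{MS} the amount by which $n_i$ may exceed $n_o$ depends on $k$. Example \ref{x:square} shows that the uniform bound fails without a restriction on the contrast.

\subsubsection{How often the inverses are large}

\begin{theorem}\thmtitle{Weak-type bound in the frequency}\label{t:most}
For every bounded Lipschitz $\Om$, $K\ge k_0$ and $\lambda>0$,
\begin{equation}\label{e:weak}
\big|\{k\in[K,2K]:\ \textstyle\sup_s(\|S_{io}\|_s+\|S_{oi}\|_s)>\lambda\}\big|\le CK^d/\lambda,
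\end{equation}
with $C$ independent of $K$ and $\lambda$. Hence, given $\delta,\epsilon>0$, the bounds $\|\AI^{-1}\|_s\lesssim k^{d+\epsilon}$ and $\|\AII^{-1}\|_s\lesssim k^{2d+\epsilon}$ hold outside a set of frequencies of measure at most $\delta$.
\end{theorem}

Theorem \ref{t:most} is proved in \S\ref{s:most}. The exponent for $\AI$ in \cite[Theorem 4.8]{HMS}, obtained from \cite{LSW}, is $5d/2+2+\epsilon$. For a first-kind equation for sound-soft obstacles, \cite{CWS} obtains the exponent $2d+2+\epsilon$.

\begin{remark}\textbf{(What remains open.)}
We do not know whether the logarithm in \eqref{e:ell} can be removed for all Lipschitz obstacles; it enters only through Lemma \ref{l:layer}. We do not exclude superalgebraic blow-up for polyhedra of large contrast, and we do not prove that the power $K^d$ in \eqref{e:weak} is optimal.
\end{remark}

\section{Recap of results about traces, projectors and integral identities}\label{s:recap}

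An unlabelled norm is that of $L^2(\R^d)$, and $\|\cdot\|_U$ is that of $L^2(U)$. Let $\|u\|_{H^m_k(U)}^2:=\sum_{j\le m}k^{2(m-j)}\|\nabla^ju\|_U^2$. Fix $R$ such that the ball $B_{R-1}$ contains the closed $5/k_0$-neighbourhood of $\Om$. We use the inequalities
\begin{gather}
k\|\phi\|_0\le k^{1-s}\|\phi\|_s\le\|\phi\|_1,\qquad \|\phi\|_{1/2}^2\le\|\phi\|_0\|\phi\|_1,\label{e:scale}\\
\|\gamma_Du\|_{H^{1/2}_k(\Gamma)}\lesssim\|u\|_{H^1_k(B_R)},\qquad \|\gC u\|_1\lesssim k^{-1/2}\|u\|_{H^2_k(B_R)}.\label{e:trace}
\end{gather}
The first bound in \eqref{e:trace} is in \cite[\S4.1]{HMS}, and the second follows by applying it to $u$ and $\nabla u$.

The bilinear form $[\phi,\psi]:=\int_\Gamma(\phi_N\psi_D-\phi_D\psi_N)$ identifies $\cH^{1-s}$ isometrically with the dual of $\cH^s$. By uniqueness for \eqref{e:bvp}, $S=S(c_i,c_o)$ is the projection onto the Cauchy data of interior solutions with index $c_i$, along the Cauchy data of outgoing exterior solutions with index $c_o$. By Green's identity the form vanishes on each of these two subspaces. Thus, for $f,g\in\cH^1$,
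\begin{equation}\label{e:transpose}
[Sf,g]=[f,(I-S)g].
\end{equation}
By duality and interpolation $S$ extends to every $\cH^s$, and
\begin{equation}\label{e:dual}
\|S\|_{1-s}=\|I-S\|_s\le2\|S\|_s,\qquad\|S\|_{1/2}\le2\|S\|_s.
\end{equation}

Two projections satisfy $\Pi\Pi'=\Pi'$ if they have the same range, and $\Pi\Pi'=\Pi$ if they have the same kernel. Therefore
\[
P_iS_{io}=S_{io}P_o=S_{io},\qquad S_{io}P_i=P_i,\qquad P_oS_{io}=P_o,
\]
and likewise with $i$ and $o$ exchanged. Multiplying out shows that the right-hand sides in \eqref{e:HMS} are two-sided inverses of $\AI$ and $\AII$ on every $\cH^s$, and that
\begin{equation}\label{e:alg}
P_i\AI^{-1}=S_{io},\qquad P_o\AI^{-1}=P_o\AII^{-1}=S_{oi}.
\end{equation}

Let $\lambda\in\R$, let $Z$ and $\alpha$ be a real Lipschitz vector field and function, and let $\mathcal Mv:=Z\cdot\nabla v+\alpha v$. The Rellich--Morawetz identity is
\begin{equation}\label{e:RM}
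\begin{aligned}
2\Re\big(\overline{\mathcal Mv}\,(\Delta+\lambda)v\big)={}&\nabla\cdot\big[2\Re(\overline{\mathcal Mv}\,\nabla v)+(\lambda|v|^2-|\nabla v|^2)Z\big]\\
&+(2\alpha-\nabla\cdot Z)(\lambda|v|^2-|\nabla v|^2)
-2\Re\sum_{j,l}\partial_jZ_l\,\partial_jv\,\overline{\partial_lv}-2\Re(\bar v\,\nabla\alpha\cdot\nabla v).
\end{aligned}
\end{equation}
It may be integrated over a Lipschitz domain if $v\in H^1$, $\Delta v\in L^2$ and $\gamma_Dv\in H^1$ on the boundary, in which case $\gamma_Nv\in L^2$; see \cite[Theorem 4.24]{McL} and \cite[\S4]{MS}.

Fix a real field $Z_0\in C_c^\infty(B_R)$ with $Z_0\cdot\bn\ge1$ almost everywhere on $\Gamma$. Taking $Z=Z_0$ and $\alpha=0$ gives
\begin{equation}\label{e:Rellich}
\Big|\mathcal R(\gC^\pm v)+\lambda\int_\Gamma(Z_0\cdot\bn)|\gamma_D^\pm v|^2\Big|\lesssim\int_{\Omega^\pm\cap B_R}\Big(|\nabla v|^2+|\lambda||v|^2+|(\Delta+\lambda)v||\nabla v|\Big).
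\end{equation}
Here $\mathcal R(\phi):=\int_\Gamma\big((Z_0\cdot\bn)(|\phi_N|^2-|\nabla_T\phi_D|^2)+2\Re(\phi_N\,\overline{Z_0\cdot\nabla_T\phi_D})\big)$ is a uniformly bounded quadratic form on $\cH^1$ that does not depend on $\lambda$.

The next lemma is standard; the absorbing problem in it is used in a similar way in \cite{Sp}.

\begin{lemma}\label{l:aux}
Let $\kappa\ge k_0$. Let $y\in H^1$ solve either $(\Delta-\kappa^2)y=0$ in one of $\Omega^\pm$, or $(\Delta+\kappa^2c_i+\ri\kappa)y=0$ in $\Om$. Then
$\|\gamma_Ny\|_\Gamma+\|y\|_{H^1_\kappa}\lesssim\|\gamma_Dy\|_{H^1_\kappa(\Gamma)}$, uniformly in $\kappa$.
\end{lemma}

\begin{proof}
The real and imaginary parts of Green's first identity give $\|y\|^2_{H^1_\kappa}\lesssim\kappa\|\gamma_Ny\|_\Gamma\|\gamma_Dy\|_\Gamma$. By \eqref{e:Rellich}, $\|\gamma_Ny\|_\Gamma^2\lesssim\|\gamma_Dy\|^2_{H^1_\kappa(\Gamma)}+\|y\|^2_{H^1_\kappa}$. Combine the two bounds.
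\end{proof}

The following is the Morawetz argument of \cite{MS}, with the interface term retained.

\begin{lemma}\label{l:Mor}
If $w\in H^2_{\rm loc}(\R^d)$ is outgoing and $F:=(\Delta+k^2c)w$ is supported in $B_R$, then
\[
\int_{B_R}\big(|\nabla w|^2+k^2c|w|^2\big)+k^2(c_o-c_i)\int_\Gamma(x\cdot\bn)|w|^2\lesssim\int|F|\big(|\nabla w|+k|w|\big).
\]
\end{lemma}

\begin{proof}
Integrate \eqref{e:RM} over $\Om$ and $\Op\cap B_R$ with $Z=x$ and $\alpha=(d-1)/2$, and add. The terms on $\Gamma$ cancel except for the one displayed. By \cite[Lemma 2.1]{CWM} (see also \cite[\S4]{MS}), the term on $\partial B_R$ is at most $2k\sqrt{c_o}R\,\Im\int_{\partial B_R}\bar w\,\partial_rw$. By Green's identity this equals $2k\sqrt{c_o}R\,\Im\int\bar wF$.
\end{proof}

Finally, let $H:=-c^{-1}\Delta$, which is self-adjoint on $L^2(\R^d,c\rd x)$ with domain $H^2(\R^d)$. By the limiting absorption principle (see, e.g., \cite[\S2]{LSW}), the function in Lemma \ref{l:Mor} is $w=-(H-k^2-\ri0)^{-1}(F/c)$. After cutting off on both sides, this limit of resolvents exists in norm and is continuous in $k>0$.

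\section{Bounds in a thin layer around $\Gamma$}\label{s:layer}

In this section $c_i=c_o$ is allowed, and all constants are uniform for $c_i,c_o$ in compact subsets of $(0,\infty)$. Let
\[
\mu:=k\ell,\qquad\Sigma_t:=\{x:\dist(x,\Gamma)<t/\mu\}.
\]
Choose $\zeta\in C_c^\infty(\Sigma_2)$ with $\zeta=1$ on $\Sigma_1$ and $|\nabla^j\zeta|\lesssim\mu^j$ for $j\le2$.

\subsection{Removing the jump}\label{s:lift}

This subsection holds for every Lipschitz $\Om$ with either of the two values of $\ell$.

\begin{lemma}\label{l:lift}
For $g\in\cH^1$, let $y\in H^1(\R^d\setminus\Gamma)$ solve $(\Delta-\mu^2)y=0$ off $\Gamma$ with $\gC^-y-\gC^+y=g$, and set $P_0g:=\gC^-y$. Then $\|P_0\|_s\lessapprox1$ and $\|y\|\lesssim k^{-1/2}\|g\|_0$.
\end{lemma}

\begin{proof}
In this proof we weight the norms with $\mu$ in place of $k$. This changes them by at most a factor $\ell$, and does not increase $\|g\|_0$.

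Let $\Phi_\mu$ be the decaying fundamental solution of $\mu^2-\Delta$, with single-layer potential $\mathcal V$, and let $\Phi_0$ be the fundamental solution of $-\Delta$. The kernels $\mu\Phi_\mu$ and $\nabla\Phi_\mu-1_{\{|x|<1/\mu\}}\nabla\Phi_0$ satisfy Schur's test on $\Gamma$ uniformly in $\mu$. The truncations of the singular integral with kernel $\nabla\Phi_0$ are uniformly bounded on $L^2(\Gamma)$ \cite{CMM}. Hence $\gamma_D\mathcal V:L^2(\Gamma)\to H^1_\mu(\Gamma)$ is uniformly bounded.

Now $y=y_1+\mathcal V(g_N-\gamma_N^-y_1)$, where $y_1$ solves the Dirichlet problem in $\Om$ with data $g_D$ and vanishes in $\Op$. Lemma \ref{l:aux} therefore bounds $P_0$ on $\cH^1$. Since $P_0$ also satisfies \eqref{e:transpose}, it is bounded on every $\cH^s$.

Finally, for $\varphi\in H^2(\R^d)$, Green's identity and \eqref{e:trace} give
\[
\Big|\int y\,(\Delta-\mu^2)\varphi\Big|=|[g,\gC\varphi]|\lesssim\mu^{-1/2}\|g\|_0\|(\Delta-\mu^2)\varphi\|,
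\]
which bounds $\|y\|$.
\end{proof}

Given $g\in\cH^1$, let $v$ solve \eqref{e:bvp} and set $w:=v-\zeta y$. Then $w\in H^2_{\rm loc}(\R^d)$ is outgoing, and
\begin{equation}\label{e:split}
S(c_i,c_o)g=P_0g+\gC w,\qquad(\Delta+k^2c)w=F,\qquad\supp F\subset\Sigma_2.
\end{equation}
Caccioppoli's inequality for $y$ on $\supp\nabla\zeta$ gives $\|F\|\lesssim\mu^2\|y\|$. We measure the data, the trace, the bulk and the layer by
\[
\sG:=k\|g\|_0,\quad\sT:=k\|w\|_\Gamma,\quad\sB^2:=\int_{B_R}\big(|\nabla w|^2+k^2c|w|^2\big),\quad\sX:=k^{-1/2}\|w\|_{H^2_k(\Sigma_3)}.
\]
Lemma \ref{l:lift}, the bound \eqref{e:trace} for $\zeta w$, and interior elliptic regularity on balls of radius $1/\mu$ give, respectively,
\begin{equation}\label{e:basic}
k^{-1/2}\|F\|\lessapprox\sG,\qquad\|\gC w\|_1\lessapprox\sX,\qquad\sX\lessapprox k^{3/2}\|w\|_{\Sigma_4}+\sG.
\end{equation}
In particular $\int|F|(|\nabla w|+k|w|)\lessapprox\sG\sX$, so Lemma \ref{l:Mor} reads
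\begin{equation}\label{e:Mor}
\sB^2+k^2(c_o-c_i)\int_\Gamma(x\cdot\bn)|w|^2\lessapprox\sG\sX.
\end{equation}
By \eqref{e:scale}, \eqref{e:split}, \eqref{e:basic} and density,
\begin{equation}\label{e:enough}
\text{if $\sX\le\Lambda\sG$ for all $g\in\cH^1$, then }\ \|S(c_i,c_o)\|_s\lessapprox1+\Lambda.
\end{equation}

\subsection{The Cauchy data control the layer}

From now on $\ell$ is given by \eqref{e:ell}.

\begin{lemma}\label{l:layer}
Let $\sE:=\|\gC w\|_1+\sB+k^{-1/2}\|F\|$. Then $k^{3/2}\|w\|_{\Sigma_4}\lesssim\sE$. If $\Om$ is polyhedral, then moreover
\begin{equation}\label{e:growth}
k^{3/2}\|w\|_{\Sigma_t\cap B_R}\lesssim t^{3/2}\,\sE\qquad\text{for all }t\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Since $k^{3/2}\|w\|_{B_R}\lesssim k^{1/2}\sB$, we may assume that $k$ is large and, in \eqref{e:growth}, that $t/k$ is small. Let $\Omega$ be one of $\Omega^\pm$, let $\Omega'$ be the other, and let $\kappa^2$ be the value of $k^2c$ in $\Omega$. It suffices to bound $w$ in $\Omega$.

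\smallskip\noindent\emph{Case 1: $\Om$ is $C^{1,1}$.}
The function $\varrho:=\dist(\cdot,\Gamma)$ is $C^{1,1}$ in a collar of $\Gamma$ in $\overline\Omega$. Let $u$ be $w$ times a fixed smooth cut-off supported in this collar and equal to $1$ near $\Gamma$. The cut-off changes the equation by a term of $L^2$ norm $O(\sB)$. With $\omega:=(1+k\varrho)^{-1}$ and $u':=\nabla\varrho\cdot\nabla u$, set
\[
I_0:=k^3\int_\Omega\omega^4|u|^2,\qquad I_1:=k\int_\Omega\omega^2|u'|^2,\qquad J:=k^2\int_\Omega\omega^3\,\Re(\bar uu').
\]
Take $Z=-\omega\nabla\varrho$ and $\alpha=k\omega^2/2$ in \eqref{e:RM}. Then
\[
\partial_jZ_l=k\omega^2\partial_j\varrho\,\partial_l\varrho+O(1),\qquad2\alpha-\nabla\cdot Z=O(1),\qquad\nabla\alpha=-k^2\omega^3\nabla\varrho.
\]
Since $\omega\ge1/3$ on $\supp F$, we obtain $|I_1-J|\lesssim\sE^2+\sE(I_0+I_1)^{1/2}$. The divergence theorem for $k^2\omega^3|u|^2\nabla\varrho$ gives $|3I_0-2J|\lesssim\sE^2$. As $J\le(I_0+I_1)/2$,
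\[
I_0+I_1\le\tfrac56(I_0+I_1)+C\sE^2+C\sE(I_0+I_1)^{1/2}.
\]
Thus $I_0\lesssim\sE^2$, which proves the claim.

\smallskip
For the other two cases, let $\theta\in C_c^\infty(B_R)$ equal $1$ on $B_{R-1}$ and set $U:=1_\Omega\theta w$. Then $(\Delta+\kappa^2)U=\Psi_1+\Psi_2$, where $\Psi_2:=1_\Omega[\Delta,\theta]w$, and $\Psi_1$ is the sum of $1_\Omega F$ and the distribution $\varphi\mapsto\pm[\gC w,\gC\varphi]$. By \eqref{e:scale} and \eqref{e:trace},
\begin{equation}\label{e:U}
\supp\Psi_1\subset\Sigma_2,\qquad\|(k^2-\Delta)^{-1}\Psi_1\|\lesssim k^{-3/2}\sE,\qquad\|\Psi_2\|+k\|U\|\lesssim\sE.
\end{equation}

\smallskip\noindent\emph{Case 2: $\Om$ is Lipschitz and $\ell=\log(\ee+k)$.}
We use the classical propagation of smallness for band-limited functions. Let $b$ be the part of $U$ with frequencies $|\xi|\le2\kappa$, and let $\epsilon:=k^{-3/2}\sE$. By \eqref{e:U}, $\|U-b\|\lesssim\epsilon$ and $\|b\|\lesssim k^{1/2}\epsilon$. Since $U=0$ in $\Omega'$, also $\|b\|_{\Omega'}\lesssim\epsilon$.

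Because $\Gamma$ is locally a Lipschitz graph, it is covered by finitely many open sets $O$, each with a unit vector $e$ such that $x+te\in\Omega'$ whenever $x\in O$ and $C_0\dist(x,\Gamma)<t\le t_0$. The function $h(t):=b(\cdot+te)$, with values in $L^2(O\cap\Sigma_4)$, is entire. With $\tau:=4C_0/\mu$ it satisfies
\[
\|h(t)\|\lesssim\ee^{2\kappa|\Im t|}k^{1/2}\epsilon\quad(t\in\mathbb C),\qquad\|h(t)\|\lesssim\epsilon\quad(\tau\le t\le t_0).
\]
Consider $z\mapsto h\big(\tau+(\ell/k)(1-\cos z)\big)$. Its norm is $O(\epsilon)$ for real $z$ and $O(\ee^{C\ell}\epsilon)$ for $0\le\Im z\le1$. By the three-lines theorem, its norm at $z=\ri\sigma$, $0\le\sigma\le1$, is $O(\ee^{C\ell\sigma}\epsilon)$. The point $t=0$ corresponds to $\cosh\sigma=1+4C_0/\ell^2$, so that $\sigma\lesssim1/\ell$. Hence $\|h(0)\|\lesssim\epsilon$, and $\|U\|_{\Sigma_4}\lesssim\epsilon$.

\smallskip\noindent\emph{Case 3: $\Om$ is polyhedral.}
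Choose a radial $\psi\in C_c^\infty(B_1)$ whose Fourier multiplier equals $1$ on $|\xi|=\kappa/k$. Let $\psi_k:=k^d\psi(k\,\cdot)$, $b:=\psi_k*U$ and $G_j:=\psi_k*\Psi_j$. Then $b\in C_c^\infty$, $(\Delta+\kappa^2)b=G:=G_1+G_2$, and $\supp G_1\subset\Sigma_3$. By \eqref{e:U} and Plancherel's theorem,
\begin{equation}\label{e:b}
k^{3/2}\|U-b\|+k^{-1/2}\|G_1\|+\|G_2\|+\|\nabla b\|\lesssim\sE.
\end{equation}
Let $Y$ be the supremum, over all hyperplanes $\Pi$, of the $L^2(\Pi)$ norm of the derivative of $b$ normal to $\Pi$. (For eigenfunctions, such normal derivatives are bounded in \cite{CHT}.)

\smallskip\noindent\emph{Step 1: $Y^2\lesssim\sE^2+\sE\,k^{3/2}\|U\|_{\Sigma_4}$.}
Choose coordinates with $\Pi=\{x_d=0\}$, let a hat denote the unitary Fourier transform in $x'$, and let $\lambda:=(|\xi'|^2-\kappa^2)^{1/2}$ for $|\xi'|>\kappa$. Integrating \eqref{e:RM} over a half-space with $Z=e_d$ and $\alpha=0$ gives
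\begin{equation}\label{e:half}
\|\partial_db\|_\Pi^2\le\int_{|\xi'|>\kappa}|\lambda\hat b(\xi',0)|^2\rd\xi'+2\int|G||\nabla b|.
\end{equation}
The last term is bounded as required, by \eqref{e:b} and $\|\nabla b\|_{\Sigma_3}\lesssim k\|U\|_{\Sigma_4}$.

Solving the ordinary differential equation in $x_d$ gives $2\lambda\hat b(\xi',0)=-\int\ee^{-\lambda|x_d|}\hat G\rd x_d$. By duality, the first term on the right of \eqref{e:half} is therefore at most $\sup|\int G\bar\Phi|^2$. Here $\hat\Phi=\ee^{-\lambda|x_d|}\phi(\xi')$, and $\phi$ ranges over unit vectors of $L^2(|\xi'|>\kappa)$. We claim that $\|\Phi\|_{\Pi'}\lesssim1$ for every hyperplane $\Pi'$. Since $\Sigma_3$ lies in finitely many slabs of width $6/k$, the claim gives $\|\Phi\|_{\Sigma_3}\lesssim k^{-1/2}$. It also gives $\|\Phi\|_{\supp G_2}\lesssim1$. Hence $|\int G\bar\Phi|\lesssim\sE$, as required.

The claim is clear if $\Pi'$ is parallel to $\Pi$. Otherwise we may take $\Pi'=\{x_1=r\cos\vartheta,\ x_d=r\sin\vartheta,\ r\in\R\}$ with $0<\vartheta<\pi$, and by symmetry consider $r>0$. If $d=3$, use Plancherel's theorem in $x_2$ to fix $\xi_2$. We must bound
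\[
\phi\mapsto\int\ee^{\ri rz(\xi_1)}\phi(\xi_1)\rd\xi_1,\qquad z:=\xi_1\cos\vartheta+\ri\lambda\sin\vartheta,
\]
from $L^2$ to $L^2(0,\infty)$. By duality and Carleson's embedding theorem \cite[Chapter II]{Gar}, it suffices that each set $\{\xi_1:|\Re z-a|\le h,\ 0<\Im z\le h\}$ has measure $O(h)$. Since $\{\xi_1:0<\lambda\le h\}$ has measure at most $2h$, the measure in question is at most $2h/\max(|\cos\vartheta|,\sin\vartheta)$. This proves the claim.

\smallskip\noindent\emph{Step 2: $\|b\|_{\Sigma_t}\lesssim(t/k)^{3/2}Y$.}
We may assume that $t$ exceeds a large constant; put $r:=t/k$. Triangulate $\Gamma$. For small $r$, we can cover $\Sigma_t$ by sets $\sigma'\times D_\sigma$, one for each vertex, edge or triangle $\sigma$, with the following properties: $\sigma'\subset\sigma$; $D_\sigma$ is a ball about $0$ in $\sigma^\perp$ with radius comparable to $r$; and within distance $r$ of $\sigma'\times D_\sigma$, the set $\Omega'$ is the product of $\sigma$ with a fixed non-empty open cone in $\sigma^\perp$. Indeed, for $L$ large, take radii $L^2r$, $Lr$ and $r$ for vertices, edges and triangles. Then obtain $\sigma'$ by deleting the points whose distance to a lower-dimensional simplex is less than half the radius assigned to that simplex.

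The function $b$ vanishes in $\Omega'\setminus\Sigma_1$, and hence on a fixed proportion of each slice $\{x\}\times D_\sigma$. Poincar\'e's inequality on the slices bounds $\|b\|_{\sigma'\times D_\sigma}$ by $Cr\sum_e\|\partial_eb\|_{\sigma'\times D_\sigma}$, where $e$ runs over an orthonormal basis of $\sigma^\perp$. The set $\sigma'\times D_\sigma$ lies in a slab of width $O(r)$ normal to $e$, so each summand is $O(r^{1/2}Y)$.

\smallskip
By Step 2 and \eqref{e:b}, $k^{3/2}\|U\|_{\Sigma_t}\lesssim t^{3/2}(Y+\sE)$. Inserting the case $t=4$ in Step 1 gives $Y\lesssim\sE$, and \eqref{e:growth} follows.
\end{proof}

\subsection{The Dirichlet trace controls the layer}

\begin{lemma}\label{l:Dir}
$\sX\lessapprox\sT+\sB+\sG$.
\end{lemma}

\begin{proof}
\emph{Step 1: an interpolation inequality.} We show that every $z\in H^2(\Sigma_3)$ satisfies
\begin{equation}\label{e:interp}
\|\gC z\|_1\lessapprox\big(k\|\gC z\|_0\big)^{1/3}\big(k^{-1/2}\|z\|_{H^2_k(\Sigma_3)}\big)^{2/3}.
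\end{equation}
The tangential derivatives $\tau_{jl}:=\bn_j\partial_l-\bn_l\partial_j$ are antisymmetric on $\Gamma$. By duality and interpolation they are uniformly bounded from $H^{1/2}_k(\Gamma)$ to $H^{-1/2}_k(\Gamma)$. On $\Gamma$,
\[
(Z_0\cdot\bn)|\nabla z|^2=\Re\Big(\gamma_Nz\;\overline{Z_0\cdot\nabla z}+\sum_{j,l}\tau_{jl}z\;\overline{(Z_0)_j\partial_lz}\Big).
\]
Integrate, and estimate each product by $H^{-1/2}_k$--$H^{1/2}_k$ duality, using \eqref{e:trace} for the derivatives of $\zeta z$. Together with $k^2\|z\|_\Gamma^2\le k\|\gamma_Dz\|^2_{H^{1/2}_k(\Gamma)}$, this gives $\|\gC z\|_1^2\lessapprox\|\gC z\|_{1/2}\|z\|_{H^2_k(\Sigma_3)}$. Now \eqref{e:interp} follows from \eqref{e:scale}.

\smallskip\noindent\emph{Step 2: the Neumann trace in a weak norm.}
Given $\phi\in H^1(\Gamma)$, let $y_\phi$ solve $(\Delta+k^2c_i+\ri k)y_\phi=0$ in $\Om$ with Dirichlet data $\phi$. For the solution $v$ of \eqref{e:bvp}, Green's identity gives
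\[
\int_\Gamma\gamma_N^-v\;\phi=\int_\Gamma\gamma_D^-v\;\gamma_N^-y_\phi+\ri k\int_{\Om}v\,y_\phi.
\]
By Lemma \ref{l:aux}, $\|\gC^-v\|_0\lesssim\|\gamma_D^-v\|_\Gamma+\|v\|_{\Om}$. Since $v=w+\zeta y$, Lemma \ref{l:lift} yields $k\|\gC w\|_0\lessapprox\sT+\sB+\sG$.

\smallskip\noindent\emph{Step 3: conclusion.}
By \eqref{e:basic}, Lemma \ref{l:layer}, and Steps 1 and 2,
\[
\sX\lessapprox\|\gC w\|_1+\sB+\sG\lessapprox(\sT+\sB+\sG)^{1/3}\sX^{2/3}+\sB+\sG.
\]
Young's inequality completes the proof.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:star}}\label{s:main}

\begin{lemma}\thmtitle{Calder\'on projectors with different indices do not cancel}\label{l:nocancel}
For all $g_i,g_o\in\cH^s$,
\[
\|P_ig_i\|_s+\|P_og_o\|_s\lessapprox\|P_ig_i-P_og_o\|_s+\|g_i\|_s+\|g_o\|_s.
\]
\end{lemma}

\begin{proof}
By density, assume $g_i,g_o\in\cH^1$. For $j\in\{i,o\}$, apply \S\ref{s:layer} with $c\equiv n_j$ and $g=g_j$. This gives $P_jg_j=P_0g_j+\gC w_j$ and quantities $\sT_j,\sB_j,\sX_j$. In this proof set
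\[
\sX:=\sX_i+\sX_o,\qquad\sG:=k\big(\|P_ig_i-P_og_o\|_0+\|g_i\|_0+\|g_o\|_0\big).
\]
The interface term in \eqref{e:Mor} is absent, so $\sB_j^2\lessapprox\sG\sX$. By \eqref{e:Rellich} in $\Om$,
\begin{equation}\label{e:two}
\Big|\mathcal R(\gC w_j)+k^2n_j\int_\Gamma(Z_0\cdot\bn)|w_j|^2\Big|\lessapprox\sG\sX,\qquad j\in\{i,o\}.
\end{equation}
Also $k\|\gC(w_i-w_o)\|_0\lessapprox\sG$, so \eqref{e:interp} gives $\|\gC(w_i-w_o)\|_1\lessapprox\sG^{1/3}\sX^{2/3}$. We may therefore exchange $w_i$ and $w_o$ in either of the relations \eqref{e:two}, at a cost $\lessapprox\sG^{1/3}\sX^{5/3}$. Subtracting the two relations then eliminates $\mathcal R$ and leaves
\[
|n_i-n_o|\,\sT_j^2\lessapprox\sG\sX+\sG^{1/3}\sX^{5/3}.
\]
By Lemma \ref{l:Dir}, $\sX^2\lessapprox\sG^2+\sG\sX+\sG^{1/3}\sX^{5/3}$, and hence $\sX\lessapprox\sG$. Thus $k^{1-s}\|\gC w_j\|_s\lessapprox\sG$. The result follows from \eqref{e:scale} and Lemma \ref{l:lift}.
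\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Invertibility was shown in \S\ref{s:recap}. The upper bounds follow from \eqref{e:HMS}, because non-zero projections have norm at least $1$.

By \eqref{e:split}, $P_i-P_o$ maps $\cH^0$ boundedly into $\cH^1$, so it is compact on each $\cH^s$. Thus $\AII$ and $\AI^2=I-(P_i-P_o)^2$ are compact perturbations of the identity, and $\|\AI^{-1}\|_s,\|\AII^{-1}\|_s\ge1$.

Given $f$, let $g:=\AI^{-1}f$, so that $P_ig+P_og=f+g$. By \eqref{e:alg} and Lemma \ref{l:nocancel} with $(g_i,g_o)=(g,-g)$,
\[
\|S_{io}f\|_s+\|S_{oi}f\|_s\lessapprox\|f\|_s+\|\AI^{-1}f\|_s.
\]
This proves \eqref{e:mainI}.

Now let $g:=\AII^{-1}f$, so that $P_ig-P_og=g-f$. By \eqref{e:alg} and Lemma \ref{l:nocancel} with $g_i=g_o=g$, we get $\|S_{oi}\|_s\lessapprox\|\AII^{-1}\|_s$. Exchanging $n_i$ and $n_o$ turns $\AII$ into $I-P_o+P_i$, which is the transpose of $\AII$ by \eqref{e:transpose}. The same argument on $\cH^{1-s}$ thus gives $\|S_{io}\|_{1-s}\lessapprox\|\AII^{-1}\|_s$. With \eqref{e:dual}, this proves \eqref{e:mainII}.
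\end{proof}

\begin{proof}[Proof of Theorem \ref{t:star}]
Place the origin at the centre of the ball, so that $x\cdot\bn\gtrsim1$ on $\Gamma$ \cite[Lemma 2.1]{MS}. For $c_i<c_o$, \eqref{e:Mor} gives $\sB^2+\sT^2\lessapprox\sG\sX$. Then $\sX\lessapprox\sG$ by Lemma \ref{l:Dir}, and $\|\Sg\|_s\lessapprox1$ by \eqref{e:enough}. The remaining claims follow from Theorem \ref{t:main}.
\end{proof}

\section{Proof of Theorem \ref{t:poly}}\label{s:poly}

Let $\eta:=c_i-c_o$. The Morawetz inequality bounds $\sB^2$ by $|\eta|\sT^2$ and the Rellich identity bounds $|\eta|\sT^2$ by $\sB^2$, in each case up to constants and data terms. We gain a small constant in the second bound by subtracting from the Rellich multiplier a Fourier multiplier which is close to it, but which does not see waves grazing a face.

Let $\Gamma_l$ be the finitely many flat faces of $\Gamma$, with normals $\bn_l$. The following construction is that of Graf \cite{Graf} from $N$-body scattering, used here in the frequency variable.

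\begin{lemma}\label{l:Graf}
Fix $e\in\R^d$. For each $\delta\in(0,1)$ there is a real $m\in C_c^\infty(\R^d)$ such that
\[
|m(\xi)-e\cdot\xi|\le C\delta(1+|\xi|^2),\qquad\bn_l\cdot\nabla m(\xi)=0\ \text{ whenever }|\xi\cdot\bn_l|<\delta,
\]
with $C$ independent of $\delta$.
\end{lemma}

\begin{proof}
Consider the finite family of intersections of the hyperplanes $\bn_l^\perp$, including $\R^d$. For a large constant $L$, let $W(\xi)$ be the member that minimises $\dist(\xi,W)^2-L^{\operatorname{codim}W}$, with ties broken by a fixed ordering. Let $q_0(\xi)$ be the orthogonal projection of $\xi$ onto $W(\xi)$. Comparison with $W=\R^d$ gives $|q_0(\xi)-\xi|^2\le\gamma:=L^{\operatorname{codim}W(\xi)}$.

Suppose that $|\xi\cdot\bn_l|\le2$. Then $\dist(\xi,W(\xi)\cap\bn_l^\perp)^2\le C_1\gamma$, with $C_1$ independent of $L$. If $L>C_1+1$, minimality forces $W(\xi)\subset\bn_l^\perp$. It follows that, on this slab, $W(\xi)$ and $q_0(\xi)$ are independent of $\xi\cdot\bn_l$.

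Let $q$ be a mollification of $q_0$ with radius $1$. Let $\phi(\xi):=(e\cdot\xi)\phi_0(\delta\xi)$, where $\phi_0\in C_c^\infty$ is real and equals $1$ near $0$. The Lipschitz constant of $\phi$ is bounded uniformly in $\delta$, and $m(\xi):=\phi(\delta q(\xi/\delta))$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poly}]
Rescaling $k$, we may assume $n_o=1$. By Theorem \ref{t:main} it suffices to bound $S(c_i,c_o)$ for $c_i,c_o\in[1/2,2]$ and $0<|\eta|\le\eta_0$. These operators are locally bounded in $k$, so we may take $k_0=1$. In this proof all constants are independent of $\eta$.

Let $\sM:=\sT+\sB+\sG$, so that $\sE+\sX\lesssim\sM$ by \eqref{e:basic} and Lemma \ref{l:Dir}. We show that, for small $\eta_0$, the assumption
\begin{equation}\label{e:contra}
\sG\le\eta^2\sM
\end{equation}
forces $\sM=0$. Then $\sM\le\eta^{-2}\sG$ always holds, and \eqref{e:enough} proves the theorem. Under \eqref{e:contra}, the bound \eqref{e:Mor} gives
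\begin{equation}\label{e:smallB}
\sB^2\lesssim|\eta|\,\sM^2.
\end{equation}

\noindent\emph{Step 1: localisation.}
Choose finitely many real $\theta\in C_c^\infty(B_R)$ with $\sum\theta^2\ge1$ on $\Gamma$, each with a vector $e$ such that $e\cdot\bn\ge1$ on $\Gamma\cap\supp\theta$. Fix one of them, and set $u:=\theta w$ and $V:=1_{\Om}$. Then
\begin{equation}\label{e:u}
(\Delta+k^2c_o+k^2\eta V)u=\theta F+G,\qquad\|G\|+\|u\|_{H^1_k}\lesssim\sB,\qquad k^{-1}\|u\|_{H^2_k}\lesssim\sB+\sG.
\end{equation}
By \eqref{e:growth} and Caccioppoli's inequality,
\begin{equation}\label{e:ugrowth}
k^{3/2}\|u\|_{\Sigma_t}+k^{1/2}\|\nabla u\|_{\Sigma_t}\lesssim t^{3/2}\sM\qquad(t\ge1).
\end{equation}
With $D:=-\ri\nabla$, the same bound holds for $a(D/k)u$ and $a(\bn_l\cdot D/k)u$ when $a\in C_c^\infty$, with a constant depending on $a$. Indeed, these are averages of translates of $u$ against rapidly decreasing kernels. Define
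\[
|f|_l:=k\sup_{h\in\R^d}(1+|h|)^{-2}\|f(\cdot+h/k)\|_{\Gamma_l}.
\]
Integrating along $\bn_l$ and using \eqref{e:ugrowth}, we find, for $\sigma\in\R$,
\begin{equation}\label{e:holder}
|u|_l\lesssim\sM,\qquad|u(\cdot+\sigma\bn_l/k)-u|_l\lesssim|\sigma|^{1/2}(1+|\sigma|)^{3/2}\sM.
\end{equation}

\noindent\emph{Step 2: near each face, $u$ is essentially grazing.}
Fix $l$ and write $D_n:=\bn_l\cdot D$. Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$, let $0<\delta<1<N$, and set $u_l:=\chi(D_n/(\delta k))u$. We claim that
\begin{equation}\label{e:graze}
|u-u_l|_l\le\big(CN^{-1/2}+C_{\delta,N}|\eta|^{1/2}\big)\sM.
\end{equation}
By \eqref{e:holder}, $|u-\chi(D_n/(Nk))u|_l\lesssim N^{-1/2}\sM$. The rest of $u-u_l$ is $u_++u_-$, where $u_\pm:=\chi_\pm(D_n/k)u$ and $\chi_\pm\in C_c^\infty(\pm(0,\infty))$. We treat $u_+$, the other term being symmetric, and let constants depend on $\delta$ and $N$. We have
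\[
(\Delta+k^2c)u_+=G_+:=\chi_+(D_n/k)(\theta F+G)+k^2\eta\,[V,\chi_+(D_n/k)]u.
\]
The commutator term is an average over $\sigma$, with rapidly decreasing weight, of
$(V-V(\cdot+\sigma\bn_l/k))\,u(\cdot+\sigma\bn_l/k)$. This function vanishes unless both $x$ and $x+\sigma\bn_l/k$ lie in $\Sigma_{|\sigma|+1}$. Hence \eqref{e:contra}--\eqref{e:ugrowth} give
\[
k\int|G_+||u_+|\lesssim\sG\sM+\sB^2+|\eta|\sM^2\lesssim|\eta|\sM^2.
\]

Choose a real Schwartz function $\varphi_1$ on $\R$ with $\varphi_1(0)=1$ and with spectrum so small that $\supp\hat\varphi_1+\supp\chi_+\Subset(0,\infty)$. For $t_0\in\R$ let $t:=k(x\cdot\bn_l-t_0)$, $\varphi(x):=\varphi_1(t)$ and $\Phi(x):=\int_{-\infty}^t\varphi_1^2$. Multiplying the equation by $\Phi\bar u_+$ and taking imaginary parts gives
\[
k\,\big(D_n(\varphi u_+),\varphi u_+\big)=-\Im\int\Phi\,\bar u_+G_+ .
\]
The normal frequencies of $\varphi u_+$ are positive and comparable to $k$. Therefore $k^3\|\varphi u_+\|^2\lesssim|\eta|\sM^2$. By Bernstein's inequality in the normal variable, $k^2\|u_+\|^2_{\{x\cdot\bn_l=t_0\}}\lesssim|\eta|\sM^2$, uniformly in $t_0$. This proves \eqref{e:graze}.

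\smallskip\noindent\emph{Step 3: the multiplier $m$ does not see grazing waves.}
Let $m$ be as in Lemma \ref{l:Graf}, and write $m(\xi)=\int K(h)\ee^{\ri h\cdot\xi}\rd h$ with $K$ Schwartz. Then
\[
2\ri\,\Im\big(Vu,m(D/k)u\big)=\iint K(h)\big(V(x+h/k)-V(x)\big)u(x+h/k)\overline{u(x)}\rd x\rd h.
\]
By the divergence theorem, for $f\in W^{1,1}(\R^d)$ and $y\in\R^d$,
\[
\int\big(V(x+y)-V(x)\big)f(x)\rd x=-\int_0^1\!\!\int_\Gamma(y\cdot\bn)f(z-\tau y)\rd s(z)\rd\tau.
\]
Hence $2\ri k^3\,\Im(Vu,m(D/k)u)=-\sum_lQ_l(u,u)$, where
\[
Q_l(f_1,f_2):=k^2\int_0^1\!\!\int K(h)(h\cdot\bn_l)\int_{\Gamma_l}f_1\big(z+(1-\tau)h/k\big)\overline{f_2(z-\tau h/k)}\rd s(z)\rd h\rd\tau.
\]
Clearly $|Q_l(f_1,f_2)|\le C_\delta|f_1|_l|f_2|_l$.

If $f_1$ and $f_2$ are plane waves with frequencies $k\xi$ and $k\xi'$, the integral in $h$ produces the factor $-\ri\,\bn_l\cdot\nabla m((1-\tau)\xi+\tau\xi')$. This vanishes when $\xi$ and $\xi'$ both lie in the convex slab $|\xi\cdot\bn_l|<\delta$. The Fourier transform of $u_l$ is integrable, because $u\in H^2(\R^d)$ and $d\le3$. Thus $Q_l(u_l,u_l)=0$. Since $|u_l|_l\le C_\delta\sM$, the bound \eqref{e:graze} yields
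\begin{equation}\label{e:mterm}
k^3\big|\Im\big(Vu,m(D/k)u\big)\big|\le\big(C_\delta N^{-1/2}+C_{\delta,N}|\eta|^{1/2}\big)\sM^2.
\end{equation}

\noindent\emph{Step 4: the modified Rellich identity.}
The operator $\mathcal A:=e\cdot D-k\,m(D/k)$ is a real Fourier multiplier. So \eqref{e:u} gives
\[
\eta k^2\,\Im(Vu,\mathcal Au)=\Im(\theta F+G,\mathcal Au).
\]
By Lemma \ref{l:Graf} and \eqref{e:u}, $\|\mathcal Au\|\le C\delta(\sB+\sG)$. By \eqref{e:ugrowth}, $\|\mathcal Au\|_{\Sigma_2}\le C_\delta k^{-1/2}\sM$. The modulus of the right-hand side is therefore at most $(C\delta|\eta|+C_\delta\eta^2)\sM^2$. On the left,
\[
\Im(Vu,e\cdot Du)=\tfrac12\int_\Gamma(e\cdot\bn)|u|^2\ge\tfrac12\|\theta w\|_\Gamma^2.
\]
Divide by $|\eta|$, use \eqref{e:mterm}, and sum over $\theta$ to bound $\sT^2$. Adding the bounds \eqref{e:contra} and \eqref{e:smallB}, we obtain
\[
\sM^2\le\big(C\delta+C_\delta N^{-1/2}+C_{\delta,N}|\eta|^{1/2}\big)\sM^2.
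\]
Choose $\delta$ small, then $N$ large, then $\eta_0$ small. This forces $\sM=0$.
\end{proof}

\section{Proof of Theorem \ref{t:most}}\label{s:most}

We use the weak-type bound for boundary values of resolvents, in the way familiar from the theory of random operators \cite{AENSS}.

Let $S$ be $S_{io}$ or $S_{oi}$, let $H$ be the corresponding operator from \S\ref{s:recap}, and let $\chi$ be the indicator function of $\{\dist(\cdot,\Gamma)<4/K\}$. Apply \S\ref{s:lift} with $\ell=1$. By \eqref{e:basic} and \eqref{e:enough}, for $k\in[K,2K]$,
\begin{equation}\label{e:res}
\|S\|_s\lesssim1+K^2\|\chi(H-k^2-\ri0)^{-1}\chi\|.
\end{equation}
The part of the spectrum above $9K^2$ contributes $O(1)$ to the right-hand side. The rest of the resolvent is the Cauchy transform $\mathcal C\nu$ of the positive operator-valued measure $\nu:=\chi E_H\chi$ on $[0,9K^2]$, where $E_H$ is the spectral measure of $H$. Since $(K^2-\Delta)(K^2+H)^{-1}$ is uniformly bounded and $d\le3$,
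\[
\operatorname{tr}\nu([0,9K^2])\lesssim K^4\|\chi(K^2-\Delta)^{-1}\|^2_{\rm HS}\lesssim K^d\,|\supp\chi|\lesssim K^{d-1}.
\]
So $\nu$ has total variation $O(K^{d-1})$ as a measure with values in the Hilbert--Schmidt class.

For $\epsilon>0$, the function $\mathcal C\nu(\cdot+\ri\epsilon)$ is a fixed linear combination of the Poisson integral of $\nu$ and the Hilbert transform of that integral. The Hilbert transform is of weak type $(1,1)$ on Hilbert-space-valued functions \cite[Chapter II, \S5]{St}. Therefore
\[
\big|\{E\in\R:\|\mathcal C\nu(E+\ri\epsilon)\|_{\rm HS}>t\}\big|\lesssim K^{d-1}/t,
\]
uniformly in $\epsilon$. By Fatou's lemma the same bound holds for the operator norm of the boundary value.

For large $\lambda$, take $t$ to be a small multiple of $\lambda/K^2$, substitute $E=k^2$, and use \eqref{e:res}; this gives \eqref{e:weak}. For bounded $\lambda$, \eqref{e:weak} is trivial. For the last assertion of the theorem, take $K=2^jk_0$ and $\lambda=C'K^{d+\epsilon/2}$ with $C'$ large, sum over $j\ge0$, and use \eqref{e:HMS}.\qed

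\section{Proofs of Theorems \ref{t:shell} and \ref{t:blow} (the results about blow-up)}

\subsection{From quasimodes to boundary data}

Let $\cN_a$ be convolution with the outgoing fundamental solution of $-\Delta-k^2a$. For $f$ supported in $B_R$, \cite[Lemma 4.7]{HMS} states that $\|\cN_af\|_{H^2_k(B_R)}\lesssim k\|f\|$. The first part of the next lemma follows the proof of \cite[Lemma 4.6]{HMS}.

\begin{lemma}\label{l:quasi}
Let $S=S(c_i,c_o)$. Let $u\in H^2_{\rm loc}(\R^d)$ be outgoing, with $f:=(\Delta+k^2c)u$ supported in $B_R$. Then there is $g\in\cH^1$ with
\begin{equation}\label{e:q1}
\|g\|_1+\|Sg-\gC u\|_1\lesssim k^{1/2}\|f\|.
\end{equation}
Moreover,
\begin{equation}\label{e:q2}
\|u\|_{B_R}\lesssim k^{1/2}\|\gC u\|_0+k^{-1}\|f\|\lesssim\|S\|_s\|f\|.
\end{equation}
\end{lemma}

\begin{proof}
The function equal to $u+\cN_{c_i}f$ in $\Om$ and $u+\cN_{c_o}f$ in $\Op$ solves \eqref{e:bvp} with $g=\gC(\cN_{c_i}f-\cN_{c_o}f)$. So \eqref{e:q1} follows from \eqref{e:trace}.

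For $h\in L^2(\Omega^\pm\cap B_R)$, let $y:=\cN_ah$, where $a$ is the value of $c$ in $\Omega^\pm$. Green's identity in $\Omega^\pm$ gives $|\int uh|\le|[\gC u,\gC y]|+\|f\|\|y\|_{B_R}$. This proves the first bound in \eqref{e:q2}. The second follows from \eqref{e:q1} and \eqref{e:scale}.
\end{proof}

\begin{example}\label{x:square}\textbf{(A square of large contrast.)}
Let $\Om=(-1,1)^2$ and $\nmax>2\nmin$. Put $\beta:=k\sqrt{\nmax/2}$ and $\lambda:=(\beta^2-k^2\nmin)^{1/2}$. The ratio $\lambda/\beta$ is constant, and we let $k\to\infty$ through the solutions of $\tan\beta=\lambda/\beta$. Let $a\ne0$ be smooth, even, $2$-periodic, and zero near $0$. In $\Om$ set
\[
u:=\sum_{\sigma_1,\sigma_2=\pm1}a(\sigma_1x_1-\sigma_2x_2)\,\ee^{\ri\beta(\sigma_1x_1+\sigma_2x_2)}.
\]
For $t:=x_1-1>0$ and $|x_2|<1$, with $a_\pm(x_2):=a(1\mp x_2)$, set
\[
u:=2\cos\beta\;\ee^{-\lambda t}\sum_\pm\big(a_\pm\pm\ri(\beta/\lambda)\,t\,a_\pm'\big)\ee^{\pm\ri\beta x_2},
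\]
cut off smoothly near $t=1$. Define $u$ symmetrically next to the other sides, and by zero elsewhere.

Direct calculation shows that $(\Delta+k^2c)u=O(1)$ on each side of $\Gamma$, that the jump of the Cauchy data is $O(1)$ in $\cH^1$, and that $\|u\|_\Gamma\gtrsim1$. Correcting $u$ by Newton potentials as above gives $g$ with $\|g\|_1\lesssim k^{1/2}$ and $\|\Sbad g\|_0\gtrsim1$. Hence $\|\Sbad\|_s\gtrsim k^{1/2}$ along the sequence. By Theorem \ref{t:main}, the same holds for both inverses.
\end{example}

\subsection{Proof of Theorem \ref{t:blow}}\label{s:blow}

Part (i) follows from \eqref{e:PV}, \eqref{e:dual} and Theorem \ref{t:main}. For Part (ii), by Theorems \ref{t:main} and \ref{t:star} it suffices to prove the claims with $\Sbad$ in place of $A^{-1}$. Let $(c_i,c_o):=(\nmax,\nmin)$ and $\eta:=c_i-c_o$, and let $(\rho,\vartheta)$ be polar coordinates in the $(x_1,x_2)$-plane. The function
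\[
\Theta(x):=\arcosh(1/x)-\sqrt{1-x^2}
\]
is positive and decreasing on $(0,1)$. The constant in \eqref{e:rate} is $2\rho_0\sqrt{c_i}\,\Theta(\sqrt{c_o/c_i})$.

\smallskip\noindent\emph{Step 1: an eigenfunction of the real part of the Lippmann--Schwinger operator.}
Write $\cN_{c_o}=\cN'+\ri\cN''$, where $\cN'$ and $\cN''$ have real kernels. The operator $T(k):=k^2\eta\,1_{\Om}\cN'$ on $L^2(\Om)$ is compact, self-adjoint and norm-continuous in $k$. It preserves each space $L^2_m$ of functions with angular dependence $\ee^{\ri m\vartheta}$. By compactness, its norm on $L^2_m$ tends to $0$ as $m\to\infty$, locally uniformly in $k$.

Fix $\rho_1\in(\rho_0\sqrt{c_o/c_i},\rho_0)$ and a non-zero rotation-invariant $a\in C_c^\infty(\Om\cap\{\rho>\rho_1\})$. On $\supp a$ we have $q:=c_i\rho_1^2/\rho^2-c_o\in(0,\eta)$. At $k=m/(\rho_1\sqrt{c_i})$, the function
\[
h_0:=-(\Delta+k^2c_o)(a\ee^{\ri m\vartheta})=(k^2qa-\Delta a)\ee^{\ri m\vartheta}
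\]
satisfies $\cN'h_0=a\ee^{\ri m\vartheta}$. Hence, for large $m$,
\[
(T(k)h_0,h_0)-\|h_0\|^2=k^4\int q(\eta-q)|a|^2+O(k^2)>0.
\]
The top of the spectrum of $T(k)$ on $L^2_m$ is continuous in $k$. So there are $k_m\le m/(\rho_1\sqrt{c_i})$ with $k_m\to\infty$, and unit vectors $h\in L^2_m$ with $T(k_m)h=h$.

\smallskip\noindent\emph{Step 2: the imaginary part is exponentially small.}
Take $k=k_m$, $\kappa:=k\sqrt{c_o}$ and $u:=\cN_{c_o}h$. Then
\[
f:=(\Delta+k^2c)u=-h+k^2\eta1_{\Om}u=\ri k^2\eta\,1_{\Om}\cN''h.
\]
The kernel of $\cN''$ is a constant times $\kappa^{d-2}\int_{|\omega|=1}\ee^{\ri\kappa\omega\cdot(x-y)}\rd\omega$. Integrating first in $\vartheta$ shows that the norm of $1_{\Om}\cN''$ on $L^2_m$ is at most $Ck^{d-2}\sup_{0\le t\le\kappa\rho_0}J_m(t)^2$.

Kapteyn's inequality \cite[\S10.14]{DLMF} states that $|J_m(mx)|\le\ee^{-m\Theta(x)}$ for $0<x<1$. Since $\kappa\rho_0/m\le x_*:=(\rho_0/\rho_1)\sqrt{c_o/c_i}<1$, we get $\|f\|\lesssim k^d\ee^{-2m\Theta(x_*)}$. Also $k^2\eta\|u\|_{\Om}=\|h+f\|\to1$. By \eqref{e:q2},
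\[
\|\Sbad\|_s\gtrsim k^{-d-2}\exp\big(2k\rho_1\sqrt{c_i}\,\Theta(x_*)\big)\qquad\text{at }k=k_m.
\]
Letting $\rho_1\to\rho_0$ proves \eqref{e:rate}.

\smallskip\noindent\emph{Step 3: the ball.}
Let $z^\pm$ be the eigenvalues of the exterior and interior Dirichlet-to-Neumann maps on spherical harmonics of degree $m$. Then $z^-\in\R\cup\{\infty\}$, while $\Re z^+\le0$ and $|z^+|\lesssim m+k$ \cite[Lemma 3.3]{MeSa}. On this mode,
\[
\gamma_D^-v=\frac{g_N-z^+g_D}{z^--z^+},\qquad\gamma_N^-v=z^+(\gamma_D^-v-g_D)+g_N.
\]
So the norm of $\Sbad$ on the mode is $O(1+(m+k)/|z^--z^+|)$.

Fix $\rho_2>\rho_0$. If $m\ge k\rho_2\sqrt{c_i}$, the angular derivatives give $k^2c_i\|v\|^2_{\Om}\le(\rho_0/\rho_2)^2\|\nabla v\|^2_{\Om}$. Green's identity and the Dirichlet principle then give $z^-\gtrsim m$, so the norm is $O(1)$. For the other modes we use the Wronskian relation:
\[
|z^--z^+|\ge\Im z^+=\frac{2}{\pi\rho_0|H^{(1)}_\nu(k\sqrt{c_o}\rho_0)|^2},\qquad\nu:=m+d/2-1.
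\]
The modulus $|H_\nu^{(1)}(t)|$ increases with $\nu$, and $\log|H^{(1)}_\nu(\nu x)|=\nu\Theta(x)+o(\nu)$ locally uniformly for $0<x<1$ \cite[\S\S10.9, 10.19]{DLMF}. Hence
\[
\limsup_{k\to\infty} k^{-1}\log\|\Sbad\|_s\le2\rho_2\sqrt{c_i}\,\Theta\big((\rho_0/\rho_2)\sqrt{c_o/c_i}\big).
\]
Let $\rho_2\to\rho_0$.\qed

\subsection{Proof of Theorem \ref{t:shell}}\label{s:shell}

We tune the outer radius so that $S_{io}$ and $S_{oi}$ have quasimodes at the same frequencies, and these quasimodes overlap on the inner sphere. Fix
\[
1<b_0<b_1<r_2<r_1<\sqrt{\nmax/\nmin}.
\]
Let $Y_m$ be a real normalised spherical harmonic of large degree $m$, and let $\beta:=m+(d-1)/2$. The function $r^{(1-d)/2}y(r)Y_m$ solves the Helmholtz equation with index $n$ if and only if
\begin{equation}\label{e:ode}
y''=q_ny,\qquad q_n:=\beta(\beta-1)r^{-2}-k^2n.
\end{equation}

\noindent\emph{Step 1: a quasimode in the core.}
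Take $n=\nmax$ on $(0,1)$ and $n=\nmin$ on $(1,r_1)$. Let $k_m^2$ be the lowest eigenvalue of \eqref{e:ode} with $y$ regular at $0$ and $y(r_1)=0$. Let $y_2$ be the positive eigenfunction with $y_2(1)=1$.

Since $nr^2\le\nmax$, we have $k_m^2\nmax>\beta(\beta-1)$. Test functions supported just to the left of $r=1$ show that $k_m^2\nmax/\beta^2\to1$. Thus, at $k=k_m$:
\begin{itemize}
\item $q_{\nmin}$ is positive on $(0,r_1]$, and comparable to $k^2$ on $[1,r_1]$;
\item $q_{\nmax}$ is negative and decreasing on $[1,\infty)$, and comparable to $-k^2$ on $[b_0,b_1]$.
\end{itemize}
By Sturm comparison, $-y_2'/y_2$ is comparable to $k$ on $[1,r_2]$.

\smallskip\noindent\emph{Step 2: a quasimode in the shell.}
At $k=k_m$, let $y_1$ be the solution of \eqref{e:ode} with $n=\nmin$ on $(0,1)$ and $n=\nmax$ on $(1,\infty)$ that is regular at $0$ and has $y_1(1)=1$. It is positive and increasing on $(0,1]$, and comparison with $r^\beta$ gives $0<y_1'(1)\le\beta$. For $r\ge1$ and $q=q_{\nmax}$, the energy $W:=(y_1')^2+(1-q)y_1^2$ satisfies $W'\le\big(1+(\log(1-q))'\big)W$. Hence $|y_1|+|y_1'|\lesssim k^2$ on $[1,r_1]$.

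Consecutive zeros of $y_1$ in $[b_0,b_1]$ are $O(1/k)$ apart, and $y_1'/y_1$ takes every real value between them. So the set $\mathcal B_m$ of points $b_*\in[b_0,b_1]$ at which $y_1'/y_1=y_2'/y_2$ is $O(1/k_m)$-dense. Given such a point, replace $y_1$ on $(b_*,r_1)$ by $y_1(b_*)y_2/y_2(b_*)$. The result is $C^1$.

Let $u_j:=\theta_j(r)r^{(1-d)/2}y_j(r)Y_m$, where the fixed cut-off $\theta_1$ passes from $1$ to $0$ strictly inside $(b_1,r_2)$, and $\theta_2$ does so strictly inside $(1,b_0)$. The functions $y_j$ and $y_j'$ are exponentially small on $\supp\theta_j'$. So there is $\alpha>0$ such that, for the shell $\{1<r<b_*\}$ and $k=k_m$, the $L^2$ norm of $(\Delta+k^2c)u_j$ is at most $\delta_m:=\ee^{-\alpha k_m}$. Here $c$ is the coefficient of $\Sbad$ for $j=1$ and that of $\Sg$ for $j=2$. Also $\|u_j\|\le k^C$: directly for $j=1$, and by the first bound in \eqref{e:q2} for $j=2$.

\smallskip\noindent\emph{Step 3: the choice of $b$.}
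By Baire's theorem, there is $b\in[b_0,b_1]$ with $\dist(b,\mathcal B_m)<\delta_m^2$ for infinitely many $m$. Fix this $b$, and consider only these $m$ and a point $b_*\in\mathcal B_m$ with $|b-b_*|<\delta_m^2$.

For $\Om=\{1<r<b\}$ and $|k-k_m|\le\delta_m$, both residuals are at most $k^C\delta_m$, and $\|\gC u_j\|_1\le k^C$. Since $u_2$ vanishes near $r=b$,
\[
\big|[\gC u_1,\gC u_2]\big|=y_1'(1)-y_2'(1)\gtrsim k.
\]
By \eqref{e:q1}, there are $g,g'$ with $\|g\|_1+\|g'\|_1\le k^C\delta_m$ and $|[S_{io}g,S_{oi}g']|\gtrsim k$. By \eqref{e:transpose}, this bracket equals $[g,(I-S_{io})S_{oi}g']$. Therefore
\begin{equation}\label{e:prod}
\|(I-S_{io})S_{oi}\|_s\ge k^{-C}\delta_m^{-2}\qquad\text{whenever }|k-k_m|\le\delta_m.
\end{equation}

\noindent\emph{Step 4: the choice of $k$.}
By \eqref{e:weak}, this interval contains a $k$ at which $\|S_{io}\|_s+\|S_{oi}\|_s\lesssim k^d\delta_m^{-1}$ for all $s$. At this $k$, \eqref{e:prod} shows that each of the two norms is at least $k^{-C}\delta_m^{-1}$. The claim for $\AI^{-1}$ then follows from \eqref{e:mainI}. The claim for $\AII^{-1}$ follows from the upper bound in \eqref{e:mainII}, the bound \eqref{e:prod}, and the identity
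\[
\AII^{-1}=I-S_{io}+S_{oi}-2(I-S_{io})S_{oi}.
\]
This completes the proof.\qed

\end{document}
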